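\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,enumerate}

\newcommand{\veps}{\varepsilon}
\newcommand{\RR}{\mathbb R}
\newcommand{\bj}{\mathbf j}
\newcommand{\bk}{\mathbf k}
\newcommand{\bw}{\mathbf w}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Common hypercyclic vectors and digit expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the common hypercyclicity criterion of Bayart, Costa and Menet for parameter sets of any dimension. The iterate attached to a cell of the parameter set is found by reading the address of the cell in a suitable real base, and the estimates reduce to geometric series. In a separate section we extend the criterion to the critical exponent.
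\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a separable Banach space. A vector $x\in X$ is \emph{hypercyclic} for an operator $T$ on $X$ if $\{T^nx:\ n\geq0\}$ is dense, and we write $HC(T)$ for the set of such vectors. By Baire's theorem, countably many hypercyclic operators always share a hypercyclic vector. For an uncountable family $(T_\lambda)_{\lambda\in\Lambda}$, the answer depends on the size of $\Lambda$. General references are \cite{BM} and \cite{GEP}.

Abakumov and Gordon \cite{AG} found a common hypercyclic vector for the operators $e^aB$, $a>0$, where $B$ is the backward shift on $\ell_2$. Costakis and Sambarino \cite{CS} then gave a general criterion for families indexed by an interval. An example of Borichev, recorded in \cite{AG}, shows that a second parameter can destroy common hypercyclicity. Bayart, Costa and Menet \cite{BCM} obtained a criterion valid in every dimension, in which the regularity of the family compensates for the size of $\Lambda$. The purpose of this note is to give a simpler proof of their criterion.

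\subsection{The criterion}

Throughout, $\Lambda$ is a compact subset of $\RR^d$ with the sup-norm, and $(T_\lambda)_{\lambda\in\Lambda}$ is a family of operators on $X$ such that $(\lambda,x)\mapsto T_\lambda x$ is continuous. We are also given a dense set $\mathcal D\subset X$ and maps $S_\lambda:\mathcal D\to\mathcal D$ with $T_\lambda S_\lambda u=u$ for $u\in\mathcal D$. We put $I_r=\{1,\dots,r\}$ and regard the elements of $I_r^m$ as words of length $m$.

\begin{definition}[\cite{BCM}]\label{def:dim}
The set $\Lambda$ has \emph{homogeneous box dimension at most $\gamma$} if there are an integer $r\geq2$, a constant $C_\Lambda>0$ and compact sets $\Lambda_\bk\subset\Lambda$, for $\bk\in I_r^m$ and $m\geq1$, such that
\[
\Lambda=\bigcup_{\bk\in I_r^m}\Lambda_\bk,\qquad
\diam\Lambda_\bk\leq C_\Lambda r^{-m/\gamma},\qquad
\Lambda_{k_1,\dots,k_m,k_{m+1}}\subset\Lambda_{k_1,\dots,k_m}.
\]
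We call $\Lambda_\bk$ a \emph{cell of level $m$}, and $\bk$ its \emph{address}.
\end{definition}

\begin{theorem}[{\cite[Theorem 1.5]{BCM}}]\label{thm:main}
Suppose that $\Lambda$ has homogeneous box dimension at most $\gamma>0$. Let $0<\alpha<1/\gamma$, $\beta>\alpha\gamma$ and $D>0$, and suppose that every $u\in\mathcal D$ has the following two properties.
\begin{enumerate}[\upshape(a)]
\item There are $C,N>0$ such that, for $\lambda,\mu\in\Lambda$, $n\geq0$ and $k\geq N$,
\[
\|\lambda-\mu\|\leq D\Big(\frac{k}{n+k}\Big)^\alpha
\implies
\max\big(\|T_\lambda^{n+k}S_\mu^nu\|,\|T_\lambda^nS_\mu^{n+k}u\|\big)\leq\frac C{k^\beta}.
\]
\item For each $\veps>0$ there is $\tau>0$ such that, for $\lambda,\mu\in\Lambda$ and $n\geq1$,
\[
\|\lambda-\mu\|\leq\frac\tau{n^\alpha}\implies\|T_\lambda^nS_\mu^nu-u\|<\veps.
\]
\end{enumerate}
Then $\bigcap_{\lambda\in\Lambda}HC(T_\lambda)$ is a dense $G_\delta$ subset of $X$.
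\end{theorem}

\subsection{Earlier proofs}

The difficulty in Theorem \ref{thm:main} is to attach a suitable integer to each cell of a fine covering of $\Lambda$. In \cite[Sections 4.4 and 4.5]{BCM}, these integers are produced by a multiplicative recursion along the lexicographic order. Their growth is controlled by an induction on the level, involving two auxiliary families of constants and an infinite product. The sums over pairs of cells are then split into a near and a far part, with three parameters chosen in succession. The resulting covering is used again in \cite{CoAlg} for hypercyclic algebras.

Costa \cite{CoSelf} found another construction, in which the integers form an arithmetic progression and the cells have varying sizes. It reaches $\alpha=1/\gamma$. However, it requires an adjacency condition on consecutive cells and a summable bound in (a), so its hypotheses exclude $\beta\leq1$, a range which is used in \cite{BCM} for the shifts with weights $1+a/n$. For recent work on other growth rates, see \cite{CEMM}.

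We replace the recursion by the closed formula \eqref{eq:times}. It needs no induction and no ordering of the cells, it treats all $\beta>\alpha\gamma$ at once, and the only parameter sent to infinity is the level. Section \ref{sec:proof} contains the whole proof and quotes nothing beyond Baire's theorem.

The rest of the argument is not new. The properties required of the covering are those isolated in \cite[Section 4.5]{BCM}, and the final category argument is the one of \cite{CS} and \cite[Lemma 7.12]{BM}. Formula \eqref{eq:times} is a rescaled and rounded form of the classical coding of a Cantor set by digits. The related description of sets of small box dimension as H\"older images of subsets of the line is studied by Balka and Keleti \cite{BK}.

\subsection{The critical exponent}

The paper \cite{BCM} ends by asking whether $\alpha=1/\gamma$ can be allowed. As recalled above, Costa \cite{CoSelf} proved that it can under his adjacency condition. In Section \ref{sec:critical}, which plays no role in the proof of Theorem \ref{thm:main}, we show that this condition can be dropped.

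\begin{theorem}\label{thm:critical}
Theorem \ref{thm:main} remains true for $\alpha=1/\gamma$ and $\beta>1$.
\end{theorem}

\section{A short proof of the criterion}\label{sec:proof}

\subsection{Why digits?}

Condition (a) asks that distant parameters receive distant integers. Two cells can only be distant if their addresses differ early. If we read the addresses as numbers in a base $b>r$, then an early difference of digits gives a large difference of numbers. At level $m$ there are $r^m$ such numbers, of size about $b^m$. We shall need $b^\beta>r$ to sum the errors in (a), and $b^\alpha<r^{1/\gamma}$ to apply (b) on a cell. The assumptions $\alpha\gamma<1$ and $\alpha\gamma<\beta$ say exactly that such a base exists.

\subsection{A lemma on integers}

For distinct $\bj,\bk\in I_r^m$, let $p(\bj,\bk)\in\{0,\dots,m-1\}$ be the length of their longest common prefix.

\begin{lemma}\label{lem:digits}
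Let $b>r$ be real and let $c=1+2rb/(b-r)$. For every $m\geq1$ there are integers $(n_\bk)_{\bk\in I_r^m}$ such that
\begin{equation}\label{eq:bounds}
mb^m\leq n_\bk\leq cmb^m,\qquad |n_\bj-n_\bk|\geq mb^{m-p(\bj,\bk)}\quad(\bj\neq\bk).
\end{equation}
\end{lemma}

\begin{proof}
Put $A=2(b-1)/(b-r)\geq2$ and
\begin{equation}\label{eq:times}
n_\bk=\lceil Amb^m\,t_\bk\rceil,\qquad\text{where}\quad t_\bk=k_1+\frac{k_2}b+\dots+\frac{k_m}{b^{m-1}}.
\end{equation}
The bounds on $n_\bk$ follow from $1\leq t_\bk\leq rb/(b-1)$. If $p=p(\bj,\bk)$, the digits of rank $p+1$ differ by at least $1$ and the later ones by at most $r-1$. Hence
\[
|t_\bj-t_\bk|\geq b^{-p}\Big(1-\frac{r-1}{b-1}\Big)=\frac{2b^{-p}}A,
\]
and $|n_\bj-n_\bk|\geq2mb^{m-p}-1\geq mb^{m-p}$.
\end{proof}

\subsection{The covering}

Let $K\subset\Lambda$ and $\delta>0$. A \emph{$\delta$-schedule} for $K$ is a finite family $(K_j,n_j)_{j\in J}$, where the sets $K_j$ have union $K$ and the $n_j$ are distinct positive integers, such that for every $i\in J$:
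\begin{enumerate}[(i)]
\item $n_i^\alpha\diam K_i\leq\delta$;
\item $\displaystyle\|\lambda-\mu\|\leq D\Big(\frac{|n_i-n_j|}{\max(n_i,n_j)}\Big)^\alpha$ whenever $j\neq i$, $\lambda\in K_i$ and $\mu\in K_j$;
\item $\sum_jn_j^{-\beta}\leq\delta$ and $\sum_{j\neq i}|n_i-n_j|^{-\beta}\leq\delta$.
\end{enumerate}

\begin{lemma}\label{lem:covering}
Let $\Lambda,\gamma,\alpha,\beta,D$ be as in Theorem \ref{thm:main}. Then $\Lambda$ is a finite union of compact sets, each of which has a $\delta$-schedule for every $\delta>0$.
\end{lemma}

\begin{proof}
Since $\alpha\gamma<\min(1,\beta)$, we can choose $b$ with $r^{1/\min(1,\beta)}<b<r^{1/(\alpha\gamma)}$. Thus
\[
b>r,\qquad rb^{-\beta}<1,\qquad b^\alpha r^{-1/\gamma}<1.
\]
Let $c$ be as in Lemma \ref{lem:digits}. By the last inequality, there is $p_0\geq1$ such that
\begin{equation}\label{eq:small}
\text{every cell of level $p\geq p_0$ has diameter at most }D(cb^p)^{-\alpha}.
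\end{equation}
The cells of level $p_0$ cover $\Lambda$; let $K$ be one of them. For $\bk\in I_r^m$, put $K_\bk=K\cap\Lambda_\bk$ and take $n_\bk$ from Lemma \ref{lem:digits}. We check that this is a $\delta$-schedule for $K$ when $m$ is large.

(i) We have $n_\bk^\alpha\diam K_\bk\leq C_\Lambda(cm)^\alpha(b^\alpha r^{-1/\gamma})^m$, which tends to $0$.

(ii) Let $\lambda\in K_\bk$, $\mu\in K_\bj$ and $p=p(\bj,\bk)$. Both points lie in one cell of level $\max(p,p_0)$: the cell of the common prefix if $p\geq p_0$, and $K$ otherwise. By \eqref{eq:small} and \eqref{eq:bounds},
\[
\|\lambda-\mu\|\leq D(cb^p)^{-\alpha}=D\Big(\frac{mb^{m-p}}{cmb^m}\Big)^\alpha\leq D\Big(\frac{|n_\bj-n_\bk|}{\max(n_\bj,n_\bk)}\Big)^\alpha.
\]

(iii) There are $r^m$ words in all and, for a fixed $\bk$, at most $r^h$ words $\bj$ with $p(\bj,\bk)=m-h$. By \eqref{eq:bounds}, each of the two sums is therefore at most $m^{-\beta}\sum_{h\geq1}(rb^{-\beta})^h$, which tends to $0$.
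\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:baire}

Let $K$ be one of the compact sets given by Lemma \ref{lem:covering}, and let $V$ belong to a countable base of nonempty open subsets of $X$. Put
\[
G(K,V)=\{x\in X:\ \forall\lambda\in K,\ \exists n\geq0,\ T_\lambda^nx\in V\}.
\]
This set is open, because $K$ is compact and each map $(\lambda,x)\mapsto T_\lambda^nx$ is continuous. The intersection of all the sets $G(K,V)$ is $\bigcap_{\lambda\in\Lambda}HC(T_\lambda)$. By Baire's theorem, it suffices to show that $G(K,V)$ is dense.

Fix $u\in\mathcal D$ and $v\in\mathcal D\cap V$, and let $\veps>0$ be so small that $B(v,3\veps)\subset V$. Choose $C,N$ in (a) for both $u$ and $v$, and $\tau$ in (b) for $v$ and $\veps$. Take a $\delta$-schedule $(K_j,n_j)$ for $K$ with $\delta=\min(\tau,\veps/C,N^{-\beta})$. By (iii), all the $n_j$ and their mutual distances are at least $N$. Discard the empty sets $K_j$, pick $\lambda_j\in K_j$, and put
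\[
x=u+\sum_jS_{\lambda_j}^{n_j}v.
\]
Condition (a) with $n=0$ and $\mu=\lambda$, together with (iii), gives
\[
\|x-u\|\leq\sum_jCn_j^{-\beta}\leq\veps,\qquad\|T_\lambda^{n_i}u\|\leq Cn_i^{-\beta}\leq\veps\quad\text{for all $\lambda$ and $i$}.
\]
Now let $\lambda\in K$, say $\lambda\in K_i$. By (i) and (b), $\|T_\lambda^{n_i}S_{\lambda_i}^{n_i}v-v\|<\veps$. For $j\neq i$, property (ii) allows us to apply (a) with $\mu=\lambda_j$, $n=\min(n_i,n_j)$ and $k=|n_i-n_j|$, so that
\[
\sum_{j\neq i}\|T_\lambda^{n_i}S_{\lambda_j}^{n_j}v\|\leq\sum_{j\neq i}C|n_i-n_j|^{-\beta}\leq\veps.
\]
Altogether $\|T_\lambda^{n_i}x-v\|<3\veps$. Hence $x\in G(K,V)$ and $\|x-u\|\leq\veps$. Since $\mathcal D$ is dense and $\veps$ is arbitrarily small, $G(K,V)$ is dense. \qed

\section{The criterion at the critical exponent}\label{sec:critical}

When $\alpha\gamma=1$ there is no room left for the base $b$. We use instead cells whose level increases with the integer attached to them, as in \cite{CS} and \cite{CoSelf}.

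\begin{proof}[Proof of Theorem \ref{thm:critical}]
Section \ref{sec:baire} uses the assumptions on $\alpha,\beta,\gamma$ only through the conclusion of Lemma \ref{lem:covering}. So it is enough to prove that conclusion for $\alpha=1/\gamma$ and $\beta>1$.

Choose $p_0\geq1$ with $C_\Lambda r^{-\alpha p_0}\leq D(5r)^{-\alpha}$. For $\bw\in I_r^{p_0}$, consider the compact set
\[
K=\bigcap_{l\geq0}\ \bigcup_{\bk\in I_r^l}\Lambda_{\bw\bk}.
\]
These sets cover $\Lambda$. Indeed, the unions decrease as $l$ grows, and for a given point of $\Lambda$ some $\bw$ serves for infinitely many $l$. Fix $\bw$. From now on, the \emph{cells of level $l$} are the sets $K\cap\Lambda_{\bw\bk}$, $\bk\in I_r^l$. They are nested, they cover $K$, and
\begin{equation}\label{eq:small2}
\text{every cell of level $l\geq0$ has diameter at most }D(5r^{l+1})^{-\alpha}.
\end{equation}

Let $m\geq1$ and enumerate the cells of level $m$ by $s=1,\dots,r^m$. Let $K_{s,k}$, $0\leq k<r^{3s}$, be the descendants of level $m+3s$ of the $s$-th cell, in lexicographic order. They cover $K$, since each cell of level $m+3r^m$ lies in one of them. Put
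\[
n_{s,k}=m(r^{3s}+k)+\bigg\lfloor\frac m{r^m}\sum_{l=0}^{3s-1}r^l\Big\lfloor\frac k{r^l}\Big\rfloor\bigg\rfloor.
\]
The sum is at most $3sk\leq3r^mk$, so $mr^{3s}\leq n_{s,k}\leq5mr^{3s}$. By \eqref{eq:small2}, we get $n_{s,k}^\alpha\diam K_{s,k}\leq D(mr^{-m})^\alpha$, which gives (i) for large $m$.

We turn to (ii). If $s<s'$, then $n_{s,k}\leq\frac58n_{s',k'}$ because $r^3\geq8$, and (ii) follows from $\diam K\leq D(3/8)^\alpha$. If $s=s'$ and $k<k'$, let $l\in\{0,\dots,3s-1\}$ be the largest integer with $\lfloor k/r^l\rfloor<\lfloor k'/r^l\rfloor$. All the terms defining $n_{s,k}$ are nondecreasing in $k$, so
\[
n_{s,k'}-n_{s,k}\geq m+mr^{l-m}-1\geq mr^{l-m}\geq\frac{n_{s,k'}}{5r^{m+3s-l}}.
\]
The sets $K_{s,k}$ and $K_{s,k'}$ lie in one cell of level $m+3s-l-1$, so \eqref{eq:small2} gives (ii).

Finally, the integers $n_{s,k}$ and their mutual distances are at least $m$. Both sums in (iii) are thus at most $2m^{-\beta}\sum_{h\geq1}h^{-\beta}$, which tends to $0$.
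\end{proof}

The following case was left open in \cite[Section 4.3]{BCM}.

\begin{example}
Let $\Lambda\subset(0,+\infty)^2$ be a four-corner Cantor set with dissection ratio $1/4$. On $\ell_q\times\ell_q$, $1\leq q<\infty$, or on $c_0\times c_0$, the operators $T_\lambda=e^{\lambda(1)}B\times e^{\lambda(2)}B$, $\lambda\in\Lambda$, have a common hypercyclic vector.
\end{example}

\begin{proof}
Definition \ref{def:dim} holds with $r=4$ and $\gamma=1$. Give the product space the maximum norm, let $\mathcal D$ consist of the finitely supported vectors, and put $S_\lambda=e^{-\lambda(1)}F\times e^{-\lambda(2)}F$, where $F$ is the forward shift. Choose $D>0$ such that all coordinates of points of $\Lambda$ are at least $2D$. For $u\in\mathcal D$, we have $T_\lambda^{n+k}S_\mu^nu=0$ as soon as $k$ is large, and
\[
\|T_\lambda^nS_\mu^{n+k}u\|\leq e^{n\|\lambda-\mu\|-2Dk}\|u\|\leq e^{-Dk}\|u\|\quad\text{if }\ \|\lambda-\mu\|\leq\frac{Dk}{n+k}.
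\]
Also $\|T_\lambda^nS_\mu^nu-u\|\leq(e^{n\|\lambda-\mu\|}-1)\|u\|$. So Theorem \ref{thm:critical} applies with $\alpha=1$ and $\beta=2$.
\end{proof}

The other strict inequality, $\beta>\alpha\gamma$, cannot be relaxed by this method. Indeed, (i) and (iii) give $\sum_j(\diam K_j)^{\beta/\alpha}\leq\delta^{1+\beta/\alpha}$. A set with a $\delta$-schedule for every $\delta$ therefore has Hausdorff measure zero in dimension $\beta/\alpha$.

\begin{question}
Can the conclusion of Theorem \ref{thm:main} fail when $\beta=\alpha\gamma$?
\end{question}

\end{document}
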